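\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,esint}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\dv}{\operatorname{div}}

\title{\textbf{Uniform Estimates in Homogenization with Lower Order Terms
by Adding One Variable}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Q.~Xu showed that the uniform Lipschitz estimate of Avellaneda and Lin remains true
for periodic elliptic systems with rapidly oscillating lower order terms.
We give a one-page proof of this theorem. Passing from $u(x)$ to $e^tu(x)$ moves
the one troublesome term into the leading coefficients, after which no corrector,
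Green's matrix, Schauder estimate or $W^{1,p}$ estimate is needed.
We also give short proofs of the four companion theorems in Xu's paper,
two of them under weaker hypotheses.
\end{abstract}

\section{Introduction and main results}

This paper is concerned with estimates, uniform in $\e>0$, for the Dirichlet problem
\begin{equation}\label{DP}
\cL_\e(u_\e)=\dv(f)+F\quad\text{in }\Omega,\qquad u_\e=g\quad\text{on }\partial\Omega,
\end{equation}
where
\[
\cL_\e=-\dv\big[A_\e\nabla+V_\e\big]+B_\e\nabla+c_\e+\lambda I,
\qquad A_\e(x)=A(x/\e),\ \text{etc.}
\]
Here $\Omega\subset\R^d$ is a bounded $C^{1,\eta}$ domain, $d\ge2$, $0<\eta<1$,
and $u_\e$ takes values in $\R^m$. The entries of $A=(a_{ij})$, $V=(V_i)$, $B=(B_i)$,
as well as $c$, are real measurable $m\times m$ matrices. Repeated indices are summed.
We shall refer to the following conditions:
\begin{itemize}
\item ellipticity,
\begin{equation}\label{ell}
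\mu|\xi|^2\le a_{ij}(y)\xi_j\cdot\xi_i\le\mu^{-1}|\xi|^2
\qquad(y\in\R^d,\ \xi_1,\dots,\xi_d\in\R^m);
\end{equation}
\item periodicity of a coefficient $M$,
\begin{equation}\label{per}
M(y+z)=M(y)\qquad(y\in\R^d,\ z\in\mathbb Z^d);
\end{equation}
\item boundedness,
\begin{equation}\label{bdd}
|A|,\ |V|,\ |B|,\ |c|\le\kappa;
\end{equation}
\item regularity of a coefficient $M$,
\begin{equation}\label{reg}
\|M\|_{C^{0,\tau}(\R^d)}\le\kappa,\qquad\text{where }0<\tau<1.
\end{equation}
\end{itemize}
We always assume \eqref{ell}, \eqref{bdd} and $\lambda\ge\lambda_0(\mu,\kappa,m,d)$,
where $\lambda_0$ makes $\cL_\e$ coercive (see \eqref{coer}).
We write $A\in\Lambda(\mu,\tau,\kappa)$ when $A$ satisfies \eqref{ell}, \eqref{per}
and \eqref{reg}, and we put $L_\e=-\dv(A_\e\nabla)$.
Constants $C$ depend only on $\mu,\kappa,\lambda,d,m,\Omega$, the exponents in the
statement, and $\tau$ or the VMO modulus of $A$. They never depend on $\e$.

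The five theorems below contain Theorems 1.1--1.5 of Xu \cite{X1}.
The central one is the Lipschitz estimate, Theorem \ref{T3}.
Its difficulty is the term $\dv(V_\e u_\e)$, which cannot be treated as a source
because the H\"older norms of $V_\e$ blow up as $\e\to0$.
We deal with it by the substitution
\begin{equation}\label{lift}
U(x,t)=e^tu_\e(x),\qquad
\mathbb A=\begin{pmatrix}A&V\\-V^*&I\end{pmatrix}.
\end{equation}
Since $\partial_tU=U$, the flux $A_\e\nabla_xU+V_\e U$ consists of the first $d$
components of $\mathbb A_\e\nabla U$. The off-diagonal part of $\mathbb A$ is skew,
so $\mathbb A$ is elliptic however large $V$ may be.
Thus $V$ becomes a leading coefficient in dimension $d+1$, where it is allowed to oscillate.

\begin{thm}[$W^{1,p}$ estimates]\label{T1}
Let $A\in\mathrm{VMO}(\R^d)$ be periodic and $1<p<\infty$.
Let $q=\frac{pd}{p+d}$ if $p>\frac d{d-1}$, and $q>1$ otherwise.
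For $f\in L^p(\Omega)$, $F\in L^q(\Omega)$ and $g\in B^{1-1/p,p}(\partial\Omega)$,
problem \eqref{DP} has exactly one solution in $W^{1,p}(\Omega)$, and
\[
\|u_\e\|_{W^{1,p}(\Omega)}\le
C\big\{\|f\|_{L^p(\Omega)}+\|F\|_{L^q(\Omega)}+\|g\|_{B^{1-1/p,p}(\partial\Omega)}\big\}.
\]
\end{thm}

For this theorem we only condense the bootstrap and duality argument of \cite{X1}.

\begin{thm}[H\"older estimates]\label{T2}
Let $A$ be as in Theorem \ref{T1}, $d<p<\infty$, $q=\frac{pd}{p+d}$ and
$\sigma=1-\frac dp$. Then the solution of \eqref{DP} satisfies
\[
\|u_\e\|_{C^{0,\sigma}(\Omega)}\le
C\big\{\|f\|_{L^p(\Omega)}+\|F\|_{L^q(\Omega)}+\|g\|_{C^{0,\sigma}(\partial\Omega)}\big\}.
\]
\end{thm}

As $g$ need not lie in $H^{1/2}$, the solution is understood in $W^{1,s}$ with $s>1$
close to $1$. By uniqueness it is the $H^1$ solution whenever there is one.
The proof in \cite{X1} constructs and estimates the Green's matrix of $\cL_\e$.
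We use Morrey's growth theorem and Hardy's inequality instead.

\begin{thm}[Lipschitz estimates]\label{T3}
Let $A\in\Lambda(\mu,\tau,\kappa)$, and let $V$ satisfy \eqref{per} and \eqref{reg}.
If $p>d$ and $0<\sigma\le\eta$, then the weak solution of \eqref{DP} satisfies
\begin{equation}\label{Lip}
\|\nabla u_\e\|_{L^\infty(\Omega)}\le
C\big\{\|f\|_{C^{0,\sigma}(\Omega)}+\|F\|_{L^p(\Omega)}
+\|g\|_{C^{1,\sigma}(\partial\Omega)}\big\}.
\end{equation}
\end{thm}

The proof in \cite{X1} rests on the first of the Dirichlet correctors
\begin{equation}\label{Phi}
L_\e(\Phi_{\e,0})=\dv(V_\e),\quad L_\e(\Phi_{\e,k})=0\ \text{ in }\Omega;\qquad
\Phi_{\e,0}=I,\quad\Phi_{\e,k}=x_kI\ \text{ on }\partial\Omega,
\end{equation}
where $1\le k\le d$. One shows that $\Phi_{\e,0}$ is uniformly Lipschitz, within
$O(\e)$ of $I$, and invertible for small $\e$, and one writes $u_\e=\Phi_{\e,0}v_\e$.
The uniform $W^{1,p}$ and H\"older estimates, Schauder theory and interpolation then show
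that H\"older norms of $\nabla\Phi_{\e,0}$ and $\nabla u_\e$ grow more slowly than
$\e^{-1}$. Large $\e$ and nonzero $g$ are treated separately.
Wang and Zhang \cite{WZ} rely on this proof for $d=2$, and \cite{X2} adapts the
approach to Neumann data. Another route is to repeat for $\cL_\e$ the compactness
argument of \cite{AL1} or the excess decay argument of \cite{AS}.

Our proof, which opens Section 4, needs none of these steps and is independent of
Section 3. Apart from energy estimates, it uses only the local Avellaneda--Lin estimate
for systems with no lower order terms and no right-hand side (Theorem \ref{AL}).
Its two devices are old. Adding a variable is Agmon's way of removing a spectral
parameter \cite{Ag}, and the telescoping comparison on shrinking balls follows
X.-J.~Wang's proof of the Schauder estimates \cite{W}.
What seems to be new is the use of \eqref{lift} to absorb $V$.

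\begin{thm}[Nontangential maximal function estimates]\label{T4}
Let $A\in\Lambda(\mu,\tau,\kappa)$ and $1<p<\infty$. Suppose that $\cL_\e(u_\e)=0$ in
$\Omega$, $(u_\e)^*\in L^p(\partial\Omega)$, and $u_\e\to g$ nontangentially a.e. Then
\begin{equation}\label{NT}
\|(u_\e)^*\|_{L^p(\partial\Omega)}\le C\|g\|_{L^p(\partial\Omega)},\qquad
\|u_\e\|_{L^\infty(\Omega)}\le C\|g\|_{L^\infty(\partial\Omega)}.
\end{equation}
\end{thm}

In \cite{X1} this is derived from bounds on the Poisson kernel of $\cL_\e$, for which
$V$ and $B$ are assumed periodic and H\"older continuous. Here they are merely bounded.

\begin{thm}[Convergence rates]\label{T5}
In addition to the hypotheses on $A,V$ in Theorem \ref{T3}, let $B,c$ be periodic
and let $\Omega$ be $C^{1,1}$. Let $1<p<\infty$, $F\in L^p(\Omega)$, and let
$u_\e,u\in W_0^{1,p}(\Omega)$ solve $\cL_\e(u_\e)=F=\cL_0(u)$, where $\cL_0$ is the
homogenized operator. Then
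\begin{equation}\label{rate}
\big\|u_\e-\Phi_{\e,0}u-(\Phi_{\e,k}-x_kI)\partial_ku\big\|_{W^{1,p}_0(\Omega)}
+\|u_\e-u\|_{L^q(\Omega)}\le C\e\|F\|_{L^p(\Omega)},
\end{equation}
where $q=\frac{pd}{d-p}$ if $p<d$, $q<\infty$ if $p=d$, and $q=\infty$ if $p>d$.
\end{thm}

The expansion is due to Kenig, Lin and Shen \cite{KLS1,KLS2} for $L_\e$ and to Xu for
$\cL_\e$. Xu bounds the first term for $p=2$ by Hardy's inequality, and the second by
the Green's matrix, with $B$ H\"older continuous. Using Hardy's inequality in $L^{p'}$
gives both bounds at once. It also avoids the logarithmic factor that appears for
$p\ne2$ in \cite{KLS2} and \cite[Remark 5.3]{X1}.

\section{Preliminaries}

We write $\delta(x)=\operatorname{dist}(x,\partial\Omega)$ and
$\|\cdot\|_p=\|\cdot\|_{L^p(\Omega)}$. Capital indices run from $0$ to $d$.
With $\partial_0u=u$, $a_{i0}=V_i$, $a_{0j}=B_j$ and $a_{00}=c+\lambda I$, we have
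\[
\langle\cL_\e u,\varphi\rangle=\int_\Omega a_{JK,\e}\,\partial_Ku\cdot\partial_J\varphi .
\]
By Young's inequality there is $\lambda_0(\mu,\kappa,m,d)$ such that, for $\lambda\ge\lambda_0$,
\begin{equation}\label{coer}
a_{JK}(y)\xi_K\cdot\xi_J\ge\tfrac\mu2|\xi|^2\qquad(\xi_0,\dots,\xi_d\in\R^m).
\end{equation}
The Lax--Milgram theorem then solves \eqref{DP} in $H^1(\Omega)$, with
\begin{equation}\label{energy}
\|u_\e\|_{H^1(\Omega)}\le
C\big\{\|\dv(f)+F\|_{H^{-1}(\Omega)}+\|g\|_{H^{1/2}(\partial\Omega)}\big\}.
\end{equation}
For $1<p,q<\infty$ we shall use Hardy's inequality
$\|\varphi/\delta\|_p\le C\|\nabla\varphi\|_p$ on $W_0^{1,p}(\Omega)$, and the embeddings
\begin{equation}\label{emb}
W^{1,q}(\Omega)\subset L^p(\Omega),\qquad L^q(\Omega)\subset W^{-1,p}(\Omega)
\qquad\text{if }\ \tfrac1q\le\tfrac1p+\tfrac1d.
\end{equation}
For $Q\in\partial\Omega$ let $\Gamma_N(Q)=\{x\in\Omega:|x-Q|\le N\delta(x)\}$ and
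$u^*(Q)=\sup_{\Gamma_N(Q)}|u|$, with $N$ large. Recall that different apertures $N$
give comparable norms $\|u^*\|_{L^p(\partial\Omega)}$, and that
$\|u\|_p\le C\|u^*\|_{L^p(\partial\Omega)}$.

We quote three classical results of homogenization theory. All of them concern
operators without lower order terms. No result of \cite{X1} is used.

\begin{thm}[{\cite[Lemmas 16 and 20]{AL1}; see also \cite[Section 1]{S1}}]\label{AL}
Let $\mathbb A\in\Lambda(\mu,\tau,\kappa)$ be a coefficient matrix on $\R^n$,
let $D\subset\R^n$ be a $C^{1,\eta}$ domain, and let $0<\nu<\eta$, $X\in D$, $0<r\le1$.
Suppose that $W\in H^1(D\cap B(X,r))$ solves $\dv(\mathbb A_\e\nabla W)=0$, and that
$W=G$ on the (possibly empty) set $\Delta=\partial D\cap B(X,r)$. Then
\[
\|\nabla W\|_{L^\infty(D\cap B(X,r/2))}\le
C\big\{r^{-n/2}\|\nabla W\|_{L^2(D\cap B(X,r))}+r^{-1}\|G\|_{C^{1,\nu}(\Delta)}\big\},
\]
where $C$ depends only on $n,m,\mu,\tau,\kappa,\nu$ and the local $C^{1,\eta}$ character of $D$.
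\end{thm}

This is usually stated separately at interior and boundary points, with the $L^2$ mean
of $W/r$ on the right. Covering and Poincar\'e's inequality give the form above.
Being local, it applies to $D=\Omega\times\R$.

\begin{thm}[{\cite{AL2}, \cite[Theorem 5.3.1]{S2}}]\label{CZ}
If $A\in\mathrm{VMO}(\R^d)$ is periodic and $1<p<\infty$, then
$L_\e:W_0^{1,p}(\Omega)\to W^{-1,p}(\Omega)$ is invertible and $\|L_\e^{-1}\|\le C$.
\end{thm}

\begin{thm}[{\cite[Theorem 3]{AL1}; see also \cite[Theorem 1.3]{AS}}]\label{AM}
Let $A\in\Lambda(\mu,\tau,\kappa)$, $1<p<\infty$ and $g\in L^p(\partial\Omega)$.
There is a solution of $L_\e h=0$ in $\Omega$ with $h^*\in L^p(\partial\Omega)$ and
nontangential limit $g$. Every such solution satisfies
$\|h^*\|_{L^p(\partial\Omega)}\le C\|g\|_{L^p(\partial\Omega)}$ and
$\|h\|_\infty\le C\|g\|_{L^\infty(\partial\Omega)}$.
\end{thm}

Finally, let all coefficients be periodic and put $Y=[0,1)^d$. The correctors $\chi_K$
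are the periodic matrices of mean zero that solve the first equation below,
and $\cL_0$ is the operator with the constant coefficients $\hat a_{JK}$:
\begin{equation}\label{cell}
\partial_i(a_{iK}+a_{ij}\partial_j\chi_K)=0,\qquad
\hat a_{JK}=\int_Y(a_{JK}+a_{Jj}\partial_j\chi_K).
\end{equation}
If $\zeta_0=\xi_0$ and $\zeta_j=\xi_j+\partial_j\chi_K\,\xi_K$, then \eqref{cell} gives
$\hat a_{JK}\xi_K\cdot\xi_J=\int_Ya_{JK}\zeta_K\cdot\zeta_J$.
Since $\int_Y\zeta=\xi$, the matrix $(\hat a_{JK})$ also satisfies \eqref{coer}.

\section{$W^{1,p}$ estimates \& H\"older estimates}

In this section $A\in\mathrm{VMO}(\R^d)$ is periodic, and
\[
R_\e u=(\cL_\e-L_\e)u=-\dv(V_\e u)+B_\e\nabla u+(c_\e+\lambda I)u .
\]

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
We claim that $\cL_\e:W_0^{1,p}\to W^{-1,p}$ is invertible with $\|\cL_\e^{-1}\|\le C$.
For $p=2$ this is \eqref{energy}. Assume the claim for some $s\ge2$, and let $s<p<\infty$
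with $\frac1s\le\frac1p+\frac1d$. By \eqref{emb}, $R_\e$ maps $W^{1,s}$ into $W^{-1,p}$
with norm at most $C$. Given $T\in W^{-1,p}$, the solution $u\in W_0^{1,s}$ of
$\cL_\e u=T$ satisfies $L_\e u=T-R_\e u$. Theorem \ref{CZ} therefore gives
$u\in W_0^{1,p}$ and $\|u\|_{W^{1,p}}\le C\|T\|_{W^{-1,p}}$.
Every $p>2$ is reached in finitely many steps. The adjoint of $\cL_\e$ satisfies the same
hypotheses, so duality gives the claim for $p<2$.
To finish, subtract from $u_\e$ a $W^{1,p}$ extension of $g$ and apply \eqref{emb} to $F$.
\end{proof}

By uniqueness, the inverses for different $p$ agree on their common domain.
In the next two lemmas $\mathcal M$ stands for either $L_\e$ or $\cL_\e$.
For $x\in\overline\Omega$ and $0<r\le r_0=\operatorname{diam}\Omega$,
write $\Omega_r=\Omega\cap B(x,r)$.

\begin{lemma}\label{local}
Let $1<s\le p<\infty$. Suppose that $u\in W^{1,s}(\Omega_r)$ solves $\mathcal Mu=0$ and
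vanishes on $\partial\Omega\cap B(x,r)$. Then $Z=|\nabla u|+|u|/r$ satisfies
$\|Z\|_{L^p(\Omega_{r/2})}\le Cr^{\frac dp-\frac ds}\|Z\|_{L^s(\Omega_r)}$.
\end{lemma}

\begin{proof}
Let $r/2\le r'<r''\le r$, with $r''-r'$ a fixed fraction of $r$. Choose
$\zeta\in C_0^\infty(B(x,r''))$ equal to $1$ on $B(x,r')$, with
$|\nabla^k\zeta|\le Cr^{-k}$ for $k\le2$. Then
\[
\mathcal M(\zeta u)=-\dv(A_\e\nabla\zeta\,u)+E,\qquad |E|\le Cr^{-1}Z\,1_{\Omega_{r''}}.
\]
Let $1<q<d$ and $q^*=\frac{dq}{d-q}$. By Sobolev's inequality and \eqref{emb},
\[
\|u\nabla\zeta\|_{q^*}+r^{-1}\|\zeta u\|_{q^*}+\|E\|_{W^{-1,q^*}}
\le Cr^{-1}\|Z\|_{L^q(\Omega_{r''})}.
\]
Inverting $\mathcal M$, we get
$\|Z\|_{L^{q^*}(\Omega_{r'})}\le Cr^{\frac d{q^*}-\frac dq}\|Z\|_{L^q(\Omega_{r''})}$.
Apply this finitely many times, starting from $q=s$. If an exponent $q\ge d$ is met,
use H\"older's inequality to replace it by one below $d$ with $q^*\ge p$.
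\end{proof}

The next lemma shows that, on solutions, the lower order terms are controlled by the
$L^p$ norm alone. Put $\cB_x=B(x,\delta(x)/2)$ and $\tilde u(x)=\fint_{\cB_x}|u|$.

\begin{lemma}\label{lower}
Let $1<s,p<\infty$, and let $u\in W^{1,s}_{\rm loc}(\Omega)$ solve $\mathcal Mu=0$ in $\Omega$. Then
\begin{gather}
|u(x)|+\delta(x)\Big(\fint_{\frac18\cB_x}|\nabla u|^p\Big)^{1/p}\le C\tilde u(x),\label{int}\\
\|R_\e u\|_{W^{-1,p}(\Omega)}\le C\|u\|_p.\label{R}
\end{gather}
\end{lemma}

\begin{proof}
By Lemma \ref{local}, $u\in H^1_{\rm loc}$. The same lemma with a large exponent,
together with the inequalities of Caccioppoli and Sobolev, gives
\[
\sup_{\cB}|u|+r\Big(\fint_{\cB}|\nabla u|^p\Big)^{1/p}\le C\Big(\fint_{4\cB}|u|^2\Big)^{1/2}
\]
for every ball $\cB$ of radius $r$ with $4\cB\Subset\Omega$. The standard lowering of the
exponent in a local sup bound (see \cite{GM}) yields
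$\sup_{\frac12\cB_x}|u|\le C\tilde u(x)$, and \eqref{int} follows.
Integrating its $p$-th power over $\Omega$ and using Fubini's theorem, we obtain
$\|\delta\nabla u\|_p\le C\|u\|_p$. Hence, by Hardy's inequality, for
$\varphi\in C_0^\infty(\Omega)$,
\[
|\langle R_\e u,\varphi\rangle|\le
C\|u\|_p\|\varphi\|_{W^{1,p'}}+C\|\delta\nabla u\|_p\|\varphi/\delta\|_{p'}
\le C\|u\|_p\|\nabla\varphi\|_{p'}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Normalize the data to have norm at most $1$. Fix $1<s<p/d$ and put $\gamma=\frac ds-\frac dp$.
The Whitney extension $G$ of $g$ satisfies $\|G\|_{C^{0,\sigma}}\le C$ and
$|\nabla G|\le C\delta^{-d/p}$. As $sd/p<1$, we have
$\|\nabla G\|_{L^s(\Omega_r)}\le Cr^\gamma$. Define in $W_0^{1,s}(\Omega)$
\[
v=L_\e^{-1}\dv(A_\e\nabla G),\qquad v_r=L_\e^{-1}\dv(1_{\Omega_r}A_\e\nabla G),\qquad z=v-v_r .
\]
Then $\|\nabla v\|_s\le C$, $\|\nabla v_r\|_s\le Cr^\gamma$, and $L_\e z=0$ in $\Omega_r$.
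Lemma \ref{local} in $\Omega_{r/2}$ and Poincar\'e's inequality give
\[
\|\nabla z\|_{L^{2p}(\Omega_{r/4})}\le Cr^{\frac d{2p}-\frac ds}\|\nabla z\|_{L^s(\Omega_r)}.
\]
(If $B(x,r/2)\subset\Omega$, first subtract the mean of $z$. Otherwise the zero extension
of $z$ vanishes on a fixed fraction of $B(x,r)$.) By H\"older's inequality,
$\phi(r)=r^{-\gamma}\|\nabla v\|_{L^s(\Omega_r)}$ therefore satisfies
\[
\phi(\theta r)\le C\theta^{\frac d{2p}}\phi(r)+C\theta^{-\gamma},\qquad0<\theta\le\tfrac14 .
\]
Fix $\theta$ with $C\theta^{d/(2p)}\le\frac12$ and iterate from $r=r_0$. This gives
$\phi\le C$ for all $x$ and $r$, so $\|v\|_{C^{0,\sigma}}\le C$ by Morrey's growth theorem.

Thus $h=G+v$ satisfies $L_\e h=0$, $h=g$ on $\partial\Omega$, and $\|h\|_{C^{0,\sigma}}\le C$.
Now $u_\e-h=\cL_\e^{-1}(\dv(f)+F-R_\e h)$. By \eqref{R} and Theorem \ref{T1}, this
function has norm at most $C$ in $W_0^{1,p}(\Omega)\subset C^{0,\sigma}(\Omega)$.
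\end{proof}

\section{Lipschitz estimates \& Nontangential maximal function estimates}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
Write $u=u_\e$, and normalize the three norms on the right of \eqref{Lip} to be at most $1$.
By \eqref{energy}, $\|u\|_{H^1(\Omega)}\le C$.

\smallskip\noindent\emph{Step 1: adding a variable.}
Let $n=d+1$ and $D=\Omega\times\R$, and define $U$ and $\mathbb A$ by \eqref{lift}.
Explicitly, for $\xi_1,\dots,\xi_n\in\R^m$ and with $1\le i,j\le d$,
\[
(\mathbb A\xi)_i=a_{ij}\xi_j+V_i\xi_n,\qquad(\mathbb A\xi)_n=-V_j^{T}\xi_j+\xi_n .
\]
Then $\mathbb A\xi\cdot\xi=a_{ij}\xi_j\cdot\xi_i+|\xi_n|^2$. As a function on $\R^n$ that
does not depend on the last variable, $\mathbb A$ is also periodic and H\"older continuous.
So Theorem \ref{AL} applies to $\mathbb L=-\dv(\mathbb A_\e\nabla)$ in $D$.
Since $\partial_tU=U$, we have in the weak sense
\[
\mathbb LU=e^t\big\{-\dv(A_\e\nabla u+V_\e u)+V_{j,\e}^T\partial_ju-u\big\}.
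\]
By \eqref{DP}, this means that
\begin{equation}\label{LU}
\mathbb LU=\dv(H)+E\quad\text{in }D,\qquad U=e^tg\quad\text{on }\partial D,
\end{equation}
where $H=(e^tf,0)$ and
$E=e^tF+(V_{j,\e}^T-B_{j,\e})\partial_jU-(c_\e+(\lambda+1)I)\partial_tU$.
In particular,
\[
|E|\le e^t|F|+C|\nabla U|.
\]

\noindent\emph{Step 2: comparison on shrinking balls.}
Fix $x_0\in\Omega$ and put $X=(x_0,0)$. For $k\ge0$ let
\[
r_k=2^{-k},\qquad D_k=D\cap B(X,r_k),\qquad
[h]_k=r_k^{-n/2}\|h\|_{L^2(D_k)},\qquad N_k=[\nabla U]_k .
\]
Note that $N_0\le C$ and $[h]_{k+1}\le2^{n/2}[h]_k$. Because $F$ does not depend on $t$,
\[
[e^tF]_k\le Cr_k^{-d/2}\|F\|_{L^2(\Omega\cap B(x_0,r_k))}\le Cr_k^{-d/p}.
\]
Let $U_k\in U+H_0^1(D_k)$ solve $\mathbb LU_k=0$ in $D_k$. Then
$\mathbb L(U-U_k)=\dv(H-H(X))+E$. Testing with $U-U_k$ and using Poincar\'e's
inequality in $H_0^1(B(X,r_k))$, we find
\begin{equation}\label{ek}
e_k:=[\nabla(U-U_k)]_k\le C\big\{[H-H(X)]_k+r_k[E]_k\big\}
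\le C\big\{r_k^\sigma+r_k^{1-d/p}+r_kN_k\big\}.
\end{equation}
The difference $U_{k+1}-U_k$ solves the homogeneous system in $D_{k+1}$ and vanishes on
$\partial D\cap B(X,r_{k+1})$, while $U_0=e^tg$ on $\partial D\cap B(X,1)$.
Theorem \ref{AL}, with $\nu=\sigma/2$, gives
\[
\|\nabla U_0\|_{L^\infty(D_1)}\le C(1+e_0),\qquad
\|\nabla(U_{k+1}-U_k)\|_{L^\infty(D_{k+2})}\le C(e_k+e_{k+1}).
\]

\noindent\emph{Step 3: summation.}
On $D_{k+1}$ write $U=U_0+\sum_{l<k}(U_{l+1}-U_l)+(U-U_k)$.
The last display and \eqref{ek} yield
\[
N_{k+1}\le C\Big(1+\sum_{l=0}^ke_l\Big)\le C_1\Big(1+\sum_{l=0}^k2^{-l}N_l\Big)=:S_k ,
\]
since $r_l^\sigma$ and $r_l^{1-d/p}$ are summable. Hence
$S_{k+1}\le(1+C_12^{-k-1})S_k$, and so $N_{k+1}\le e^{C_1}S_0\le C$ for every $k$.
For large $k$, the set $D_k$ contains $B(x_0,r_k/2)\times(-r_k/2,r_k/2)$. Therefore
$\fint_{B(x_0,r_k/2)}|\nabla u|^2\le CN_k^2\le C$, with $C$ independent of $x_0$ and $\e$.
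Lebesgue's differentiation theorem now gives \eqref{Lip}.
\end{proof}

We turn to Theorem \ref{T4}. The idea is that a solution for $\cL_\e$ differs from one for
$L_\e$ by an element of $W_0^{1,p}(\Omega)$, and such functions are negligible at the boundary.

\begin{lemma}\label{neg}
Let $1<p<\infty$, $w\in W_0^{1,p}(\Omega)$ and $\tilde w(x)=\fint_{\cB_x}|w|$. Then
$\|(\tilde w)^*\|_{L^p(\partial\Omega)}\le C\|\nabla w\|_p$, and $\tilde w\to0$
nontangentially a.e.
\end{lemma}

\begin{proof}
If $x\in\Gamma_N(Q)$, then $\cB_x\subset\Gamma_{2N+1}(Q)$ and
$\tilde w(x)^p\le C\int_{\cB_x}|w|^p\delta^{-d}$. By Fubini's theorem and Hardy's inequality,
\[
\int_{\partial\Omega}\int_{\Gamma_{2N+1}(Q)}|w|^p\delta^{-d}\,dy\,dS(Q)
\le C\int_\Omega\frac{|w|^p}\delta\le C\|\nabla w\|_p^p .
\]
This proves the bound. The limit is $0$ at every $Q$ for which the inner integral is finite.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T4}}]
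Write $u=u_\e$. Since $u\in L^p(\Omega)$, \eqref{R} allows us to define
$w=-L_\e^{-1}R_\e u\in W_0^{1,p}(\Omega)$. Then $h=u-w$ solves $L_\e h=0$.
Applying \eqref{int} to $h$ and to $h-g(Q)$, and using Lemma \ref{neg}, we see that
$h^*\in L^p(\partial\Omega)$ and that $h\to g$ nontangentially a.e.
So Theorem \ref{AM} applies to $h$. Moreover $\cL_\e w=-R_\e h$, so Theorem \ref{T1}
and \eqref{R} give
\begin{equation}\label{wh}
\|w\|_{W^{1,p}(\Omega)}\le C\|h\|_p\le C\|g\|_{L^p(\partial\Omega)}.
\end{equation}
By \eqref{int}, $|u|\le C(\tilde h+\tilde w)$. The first estimate in \eqref{NT} thus follows
from Theorem \ref{AM}, Lemma \ref{neg} and \eqref{wh}. If $g$ is bounded, then so is $h$,
and the first inequality of \eqref{wh} holds with exponent $2d$. Consequently
$\|u\|_\infty\le\|h\|_\infty+C\|w\|_{W^{1,2d}}\le C\|g\|_{L^\infty(\partial\Omega)}$.
\end{proof}

\begin{remark}
A solution exists for every $g\in L^p(\partial\Omega)$. Take $h$ from Theorem \ref{AM} and put
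$u=h-\cL_\e^{-1}R_\e h$. As above, $u^*\in L^p(\partial\Omega)$ and
$\fint_{\cB_x}|u-g(Q)|\to0$ nontangentially. By \eqref{int} with exponent $2d$, the
oscillation of $u$ on $\theta\cB_x$ is at most $C\theta^{1/2}\tilde u(x)$ for
$\theta\le\frac18$. Hence $u(x)\to g(Q)$ nontangentially a.e.
\end{remark}

\section{Convergence rates}

We work under the hypotheses of Theorem \ref{T5}. Put $\Xi_0=\Phi_{\e,0}-I$,
$\Xi_k=\Phi_{\e,k}-x_kI$ and $\Psi_K=\Xi_K-\e\chi_K(x/\e)$.
Schauder theory gives $\|\chi_K\|_{C^1}\le C$ and, for each fixed $\e$,
$\Xi_K\in C^1(\overline\Omega)$. By \eqref{Phi} and \eqref{cell}, $L_\e\Psi_K=0$ in $\Omega$
and $|\Psi_K|\le C\e$ on $\partial\Omega$. As in \cite{KLS2}, Theorems \ref{AM} and \ref{AL}
and Caccioppoli's inequality now show that
\begin{equation}\label{Psi}
|\Xi_K|+|\Psi_K|\le C\e,\qquad|\nabla\Psi_K|\le C\e/\delta .
\end{equation}

\begin{lemma}\label{cons}
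Let $1<p<\infty$, $u\in W^{2,p}(\Omega)$ and $v=u+\Xi_K\partial_Ku$. Then
$\|\cL_\e v-\cL_0u\|_{W^{-1,p}(\Omega)}\le C\e\|u\|_{W^{2,p}(\Omega)}$.
\end{lemma}

\begin{proof}
The periodic matrices $b_{JK}=a_{JK}+a_{Jj}\partial_j\chi_K-\hat a_{JK}$ are bounded, have mean
zero, and satisfy $\partial_ib_{iK}=0$. Let $\theta_{JK}$ be periodic with
$\Delta\theta_{JK}=b_{JK}$, so that $|\nabla\theta_{JK}|\le C$. Set
\[
\phi_{l0K}=\partial_l\theta_{0K},\qquad\phi_{liK}=\partial_l\theta_{iK}-\partial_i\theta_{lK}
\qquad(1\le i,l\le d).
\]
Since $\partial_l\theta_{lK}$ is periodic and harmonic, it is constant, and therefore
$b_{JK}=\partial_l\phi_{lJK}$. For $\varphi\in C_0^\infty(\Omega)$, the product rule gives
$\langle\cL_\e v-\cL_0u,\varphi\rangle=I_1+I_2+I_3$, where
\begin{gather*}
I_1=\int_\Omega b_{JK,\e}\,\partial_Ku\cdot\partial_J\varphi,\qquad
I_2=\int_\Omega a_{Jj,\e}\,\partial_j\Psi_K\,\partial_Ku\cdot\partial_J\varphi,\\
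I_3=\int_\Omega\big(a_{J0,\e}\,\Xi_K\partial_Ku
+a_{Jj,\e}\,\Xi_K\partial_j\partial_Ku\big)\cdot\partial_J\varphi .
\end{gather*}
In $I_1$, write $b_{JK,\e}=\e\,\partial_l[\phi_{lJK}(x/\e)]$ and integrate by parts.
The second derivatives of $\varphi$ cancel, because $\phi_{liK}=-\phi_{ilK}$.
In $I_2$, the equation $L_\e\Psi_K=0$ turns the sum of the terms with $J\ge1$ into
$-\int_\Omega a_{ij,\e}\,\partial_j\Psi_K\,\partial_i\partial_Ku\cdot\varphi$.
By \eqref{Psi} and Hardy's inequality,
\[
|I_1|+|I_2|+|I_3|\le C\e\int_\Omega\big(|u|+|\nabla u|+|\nabla^2u|\big)
\Big(|\nabla\varphi|+\frac{|\varphi|}\delta\Big)
\le C\e\|u\|_{W^{2,p}}\|\nabla\varphi\|_{p'}.\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T5}}]
The operator $\cL_0$ has constant coefficients satisfying \eqref{coer}, and $\Omega$ is
$C^{1,1}$. Hence $\|u\|_{W^{2,p}}\le C\|F\|_p$. With $v$ as in Lemma \ref{cons}, we have
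$u_\e-v\in W_0^{1,p}(\Omega)$ and $\cL_\e(u_\e-v)=\cL_0u-\cL_\e v$. Theorem \ref{T1} gives
$\|u_\e-v\|_{W^{1,p}}\le C\e\|F\|_p$, which bounds the first term of \eqref{rate}.
For the second, \eqref{Psi} and the embedding $W^{1,p}\subset L^q$ yield
\[
\|u_\e-u\|_q\le C\|u_\e-v\|_{W^{1,p}}+C\e\|u\|_{W^{2,p}}\le C\e\|F\|_p.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ag} S.~Agmon, \emph{On the eigenfunctions and on the eigenvalues of general elliptic
boundary value problems}, Comm. Pure Appl. Math. 15 (1962), 119--147.

\bibitem{AS} S.~N. Armstrong and Z.~Shen, \emph{Lipschitz estimates in almost-periodic
homogenization}, Comm. Pure Appl. Math. 69 (2016), 1882--1923.

\bibitem{AL1} M.~Avellaneda and F.~Lin, \emph{Compactness methods in the theory of
homogenization}, Comm. Pure Appl. Math. 40 (1987), 803--847.

\bibitem{AL2} M.~Avellaneda and F.~Lin, \emph{$L^p$ bounds on singular integrals in
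homogenization}, Comm. Pure Appl. Math. 44 (1991), 897--910.

\bibitem{GM} M.~Giaquinta and L.~Martinazzi, \emph{An Introduction to the Regularity Theory for
Elliptic Systems, Harmonic Maps and Minimal Graphs}, 2nd ed., Edizioni della Normale, 2012.

\bibitem{KLS1} C.~E. Kenig, F.~Lin and Z.~Shen, \emph{Estimates of eigenvalues and
eigenfunctions in periodic homogenization}, J. Eur. Math. Soc. 15 (2013), 1901--1925.

\bibitem{KLS2} C.~E. Kenig, F.~Lin and Z.~Shen, \emph{Periodic homogenization of Green and
Neumann functions}, Comm. Pure Appl. Math. 67 (2014), 1219--1262.

\bibitem{S1} Z.~Shen, \emph{Boundary estimates in elliptic homogenization},
Anal. PDE 10 (2017), 653--694.

\bibitem{S2} Z.~Shen, \emph{Periodic Homogenization of Elliptic Systems},
Operator Theory: Advances and Applications 269, Birkh\"auser, 2018.

\bibitem{WZ} W.~Wang and T.~Zhang, \emph{Homogenization theory of elliptic system with lower
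order terms for dimension two}, arXiv:2210.06329.

\bibitem{W} X.-J. Wang, \emph{Schauder estimates for elliptic and parabolic equations},
Chinese Ann. Math. Ser. B 27 (2006), 637--642.

\bibitem{X1} Q.~Xu, \emph{Uniform regularity estimates in homogenization theory of elliptic
system with lower order terms}, arXiv:1507.06050.

\bibitem{X2} Q.~Xu, \emph{Uniform regularity estimates in homogenization theory of elliptic
systems with lower order terms on the Neumann boundary problem}, arXiv:1507.06046.

\end{thebibliography}
\end{document}
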